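\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,bm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{leftmargin=.45in,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\bga}{\bm{\gamma}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Del}{\Delta}
\newcommand{\Ups}{\Upsilon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ql}{\mathsf{Q}}
\newcommand{\Pl}{\mathsf{P}}
\newcommand{\Qv}{\mathsf{Q}^\vee_{\mathsf{ext}}}
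\newcommand{\sT}{\mathsf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Oi}{\mathcal{O}_{\mathsf{int}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Uk}{U_q\mathfrak{k}}
\newcommand{\Uh}{\widehat{U}^+}
\newcommand{\Ins}{I_{\mathsf{ns}}}
\newcommand{\rmkend}{\hfill$\varnothing$}

\begin{document}

\title[A short construction of universal K-matrices]
{A short construction of universal K-matrices for quantum Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Appel and Vlaar that a quantum symmetric pair of
Kac-Moody type carries a family of universal K-matrices. It covers all generalized Satake
diagrams and all parameters allowed in that theorem, and it assumes no result on quantum
symmetric pairs. The quasi-K-matrix is defined by half of its intertwining equations. The
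other half follows by applying the quantum pseudo-involution to a single $q$-commutator,
which also proves the fundamental lemma of quantum symmetric pairs in a few lines. The
coproduct identity is then deduced from the intertwining equation by a uniqueness argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
In this paper, we simplify the construction of universal K-matrices due to Appel and Vlaar
\cite{AV22}. Let $U=U_q\mathfrak g$ be the quantum group of a symmetrizable Kac-Moody algebra,
with universal R-matrix $R$. A generalized Satake diagram $(X,\tau)$ and two tuples of
parameters $\bga,\bm\si$ determine a coideal subalgebra $\Uk\subseteq U$
\cite{Le99,Ko14,RV20}. A second diagram $(Y,\eta)$ determines an automorphism $\psi$ of $U$ and
a Drinfeld twist $J$. The main theorem of \cite{AV22} provides an invertible operator $K$ on
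integrable category $\cO$ modules such that
\begin{align}
\label{intro:intw} K\,u&=\psi(u)\,K\qquad(u\in\Uk),\\
\label{intro:cop} \Del(K)&=J^{-1}\cdot(1\ot K)\cdot(\psi\ot\id)(R)\cdot(K\ot1).
\end{align}
As a consequence, $K$ solves a generalized reflection equation. For $(Y,\eta)=(X,\tau)$ the two
identities hold on all of category $\cO$, and $K$ is a Cartan factor times a series $\Ups$ in
the positive part of $U$, the \emph{quasi-K-matrix}. These statements are
\cite[Thm.~8.5, Prop.~8.7, Thms.~8.8 and 8.9]{AV22}, in the numbering of the arXiv version.
We prove them as Proposition~\ref{prop:twist} and Theorems~\ref{thm:standard} and
\ref{thm:main}.

\subsection{}
The quasi-K-matrix was introduced by Bao and Wang \cite{BW18}, and constructed in the
Kac-Moody setting, under restrictions on the parameters, by Balagovi\'c and Kolb \cite{BK19}.
Equation \eqref{intro:intw} prescribes both its left and its right skew derivatives, and the
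main problem is to show that these prescriptions are consistent. In \cite{AV22} this rests on
the \emph{fundamental lemma of quantum symmetric pairs}, which was proved up to a sign in
\cite{BK15} and in full, with canonical bases, in \cite[Thm.~4.1]{BW21}. The case
$\bm\si\neq0$ is reached as in \cite{DK19}, through a presentation of $\Uk$ and the 2-tensor
quasi-K-matrix. Equation \eqref{intro:cop} is a separate inductive computation, which needs a
parabolic factorization of the quasi-R-matrix.

\subsection{}
The simplest earlier approach that we know is that of Kolb and Yakimov. For $X=\emptyset$ they
obtain the intertwining and coproduct identities from a star product \cite{KY20}. In
\cite{KY26} they prove the fundamental lemma and the intertwining identity for arbitrary $X$,
without canonical bases. That proof starts from the bijectivity of the Letzter map
\cite{KY21}, shows that $\Uk$ has graded image in a Heisenberg double, deduces that the star
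product is short, and then computes its lower order terms. The identity \eqref{intro:cop} is
not among the main results of \cite{KY26}. For twisted Yangians, Regelskis \cite{Re26} solves
the analogues of both equations together, order by order, using coalgebra cohomology.

\subsection{}
Our proof needs none of these tools. It uses the standard facts on $U$ listed in
Section~\ref{s:QG}, and two observations.

\subsubsection{Consistency}
For a suitable automorphism $\phi$ of $U$, the generators of $\Uk$ with $i\notin X$ are
$F_i+\phi^{-1}(F_i)+\si_it_i^{-1}$. Clearly $\phi$ sends a $q$-commutator of $F_i$ and
$\phi^{-1}(F_j)$ to the same $q$-commutator of $\phi(F_i)$ and $F_j$. One component of this
tautology is exactly the required consistency condition (Lemma~\ref{lem:key}).

\subsubsection{Coproduct identity}
The two sides of \eqref{intro:cop} act in the same way on $\Del(\Uk)$ by conjugation. Their
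ratio therefore commutes with $\Del(\Uk)$, and this forces the right skew derivatives of its
second leg to vanish (Lemma~\ref{lem:rigid}). Hence the ratio is $1$.

\subsection{}
Several other ingredients are borrowed, and are reproved here for completeness. The
definitions in Section~\ref{s:coideal}, the twist pairs, and the passage from $(X,\tau)$ to
$(Y,\eta)$ are those of \cite{AV22}, which builds on \cite{KT09}. The coideal property is
\cite[Prop.~5.2]{Ko14}. The system \eqref{eq:system}, and the idea of solving it by a
functional on a free algebra, come from \cite{BW18} and \cite[Sec.~6]{BK19}. Our treatment of
weights and of the Serre relations follows \cite[Prop.~6.1, Lems.~6.4--6.8]{BK19}, and we
organize it by means of the quantum shuffle algebra \cite{Gr97,Ro98}. Lemma~\ref{lem:rigid} is
modelled on the uniqueness of the quasi-R-matrix \cite[Thm.~4.1.2]{Lus94} and of its coideal
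analogue \cite[Ch.~3]{BW18}.

\subsection{Outline}
Section~\ref{s:QG} lists the results that we quote. In Section~\ref{s:coideal}, we define $\Uk$
and the twist pairs and verify their elementary properties. In Section~\ref{s:quasiK}, we
construct the quasi-K-matrix (Theorem~\ref{thm:quasiK}). In Section~\ref{s:K}, we prove the
coproduct identity and the reflection equation (Theorems~\ref{thm:standard} and
\ref{thm:main}).

\section{Quantum Kac-Moody algebras}\label{s:QG}

In this section, we fix conventions, which agree with those of \cite{AV22}, and state the
known results used below.

\subsection{Notation}
Let $(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix with symmetrizing
integers $\epsilon_i$, simple roots $\al_i$ and simple coroots $h_i$, so that
$\al_j(h_i)=a_{ij}$. Let $\Qv$ be the lattice in the Cartan subalgebra spanned by the $h_i$ and
a choice of scaling elements. Its dual lattice $\Pl$ contains the root lattice $\Ql$ and
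carries the usual rational invariant form, with $(\al_i,\mu)=\epsilon_i\mu(h_i)$. We write
$\Ql^+$ for the positive cone, and $\Ql_X$, $\Ql_X^+$ for the parts supported on $X\subseteq I$.

Let $\F$ be the algebraic closure of $\mathbb C(q)$, with a fixed compatible choice of rational
powers of $q$. The $\F$-algebra $U$ has generators $E_i$, $F_i$ and $t_h$ ($h\in\Qv$). Put
$q_i=q^{\epsilon_i}$ and $t_i=t_{\epsilon_ih_i}$, and $t_\la=\prod t_i^{n_i}$ for
$\la=\sum n_i\al_i$. The relations are $t_0=1$, $t_ht_{h'}=t_{h+h'}$, the quantum Serre
relations, and
\[
t_hE_i=q^{\al_i(h)}E_it_h,\qquad t_hF_i=q^{-\al_i(h)}F_it_h,\qquad
[E_i,F_j]=\delta_{ij}\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}}.
\]
The counit is denoted by $\varepsilon$, and the coproduct is
\[
\Del(E_i)=E_i\ot1+t_i\ot E_i,\qquad \Del(F_i)=F_i\ot t_i^{-1}+1\ot F_i,\qquad
\Del(t_h)=t_h\ot t_h.
\]
We use the triangular decomposition $U\cong U^+\ot U^0\ot U^-$ and the grading
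$U=\bigoplus_{\la\in\Ql}U_\la$, and we set $\Uh=\prod_{\la\in\Ql^+}U^+_\la$. Note that
\begin{equation}\label{eq:DelU}
\Del(U^+_\la)\subseteq\textstyle\bigoplus_{\nu}U^+_{\la-\nu}t_\nu\ot U^+_\nu.
\end{equation}
The Chevalley involution $\om$ sends $E_i,F_i,t_h$ to $-F_i,-E_i,t_{-h}$ and reverses the
coproduct. As in \cite{AV22}, every diagram involution below is assumed to be compatible with
the lattices, that is, to extend to $\Qv$ by a permutation of the scaling elements. It then
acts as an involutive isometry of $\Pl$ and as a bialgebra automorphism of $U$.

\subsection{Skew derivations}
Define $r_i,\ell_i\colon U^+_\la\to U^+_{\la-\al_i}$ by
\begin{equation}\label{eq:comm}
[F_i,x]=r_i(x)\,t_i-t_i^{-1}\ell_i(x),
\end{equation}
see \cite[Prop.~3.1.6]{Lus94}. They satisfy
\begin{equation}\label{eq:Leibniz}
r_i(xy)=r_i(x)\,t_iyt_i^{-1}+x\,r_i(y),\qquad
\ell_i(xy)=\ell_i(x)\,y+t_ixt_i^{-1}\ell_i(y).
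\end{equation}
By \cite[1.2.13, 33.1.3--33.1.5]{Lus94}, there is a pairing $U^-\times U^+\to\F$, perfect
between $U^-_{-\la}$ and $U^+_\la$ for every $\la$, such that
\begin{equation}\label{eq:pairing}
\langle1,x\rangle=\varepsilon(x),\qquad
\langle yF_i,x\rangle=\langle y,r_i(x)\rangle,\qquad
\langle F_iy,x\rangle=\langle y,\ell_i(x)\rangle.
\end{equation}
In particular, only scalars are killed by all the $r_i$. By \eqref{eq:comm}, for
$z\in U\ot U^+$ we have
\begin{equation}\label{eq:comm2}
[\Del(F_i),z]\in(\id\ot r_i)(z)\,(1\ot t_i)+U\ot U^+t_i^{-1}.
\end{equation}

\subsection{Category $\cO$}
Let $\cO$ be the category of modules $M=\bigoplus_{\mu\in\Pl}M_\mu$ on which $U^+$ acts locally
finitely, and $\Oi$ its subcategory of integrable modules. We do not need the weight spaces to
be finite-dimensional. An \emph{operator} on either category is a natural endomorphism $x$ of
the forgetful functor, and $\Del(x)$ denotes its action on tensor products. Elements of $\Uh$
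and functions $\Pl\to\F$ are operators on $\cO$. We write $x_1=x\ot1$ and $x_2=1\ot x$.

The algebra $U$ acts faithfully on $\Oi$, cf.\ \cite{ATL24}.\footnote{Write
$0\ne u=\sum y_ap_{ab}x_b$ with $p_{ab}\in U^0$ and homogeneous bases $(y_a)$ of $U^-$ and
$(x_b)$ of $U^+$. Choose an $x_b$ of least height among those that occur. If all $\mu(h_i)$ are
large, the simple integrable module of highest weight $\mu$ agrees with the Verma module in
every depth involved. It therefore contains a vector $m$ which $x_b$ sends to the highest
weight vector $v$ and which the other occurring $x_{b'}$ kill. Then
$um=\sum_ap_{ab}(\mu)y_av$ is nonzero for suitable $\mu$.}
Separating homogeneous components and using the triangular decomposition, we get, for
$x,y\in\Uh$,
\begin{equation}\label{eq:separate}
xt_i+yt_i^{-1}=0\ \text{ on }\cO\qquad\Longrightarrow\qquad x=y=0.
\end{equation}

\subsection{The universal R-matrix}
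For a self-adjoint $g\in\End(\Pl)$ preserving $\Ql$, let $\kappa_g$ act on $M_\mu\ot N_\nu$ by
$q^{(g\mu,\nu)}$. Then $\kappa_g^{-1}(1\ot u)\kappa_g=t_{-g\la}\ot u$ for $u\in U_\la$, and
likewise for the other leg. The R-matrix is $R=\kappa_{\id}\,\Xi$, where
\[
\Xi=\textstyle\sum_{\nu\in\Ql^+}\Xi_\nu,\qquad \Xi_\nu\in U^-_{-\nu}\ot U^+_\nu,\qquad\Xi_0=1\ot1,
\]
is the inverse of Lusztig's quasi-R-matrix \cite[Ch.~4]{Lus94}. It acts on $M\ot N$ for any
weight module $M$ and any $N\in\cO$, and
\begin{equation}\label{eq:R}
R\,\Del(u)=\Del^\op(u)\,R,\qquad(\om\ot\om)(R_{21})=R=(\tau\ot\tau)(R)
\end{equation}
for $u\in U$ and any diagram involution $\tau$. If pullback along an automorphism $\psi$
preserves weight modules, then $R^\psi=(\psi\ot\id)(R)$ denotes the R-matrix of
$\psi^*M\ot N$. We put $\Xi_X=\sum_{\nu\in\Ql^+_X}\Xi_\nu$.

\subsection{Quantum Weyl group operators}\label{ss:T}
Let $X\subseteq I$ be of finite type, with longest element $w_X$ and half-sum of positive
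roots $\rho_X$. Let $\tau$ be a diagram involution with $w_X\al_k=-\al_{\tau k}$ for $k\in X$.
Let $\widetilde T_X$ be the product of Lusztig's operators $T''_{k,1}$ along a reduced word for
$w_X$. It acts on integrable modules, sends $M_\mu$ to $M_{w_X\mu}$, and induces an automorphism
$\sT=\Ad(\widetilde T_X)$ of $U$ which commutes with $\tau$. We use the following facts.
\begin{enumerate}[label=(T\arabic*)]\itemsep0.1cm
\item We have $\sT(t_h)=t_{w_Xh}$. For $k\in X$, we have $\sT(E_k)=-F_{\tau k}t_{\tau k}$ and
$\sT(F_k)=-t_{\tau k}^{-1}E_{\tau k}$. If $a_{ik}=0$ for all $k\in X$, then $\sT(E_i)=E_i$.
See \cite[37.1.3]{Lus94} and \cite[Prop.~8.20]{Jan96}.
\item For $u\in U_\la$, we have $\om\sT\om(u)=q^{-(2\rho_X,\la)}\sT(u)$. This is
\cite[37.2.4]{Lus94}, applied along the reduced word.
\item For $i\notin X$ and $k\in X$, we have $\sT^{\pm1}(E_i)\in U^+$ and
$r_k(\sT(E_i))=0=\ell_k(\sT^{-1}(E_i))$. See \cite[40.1.2, 38.1.6]{Lus94}.
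\item $\Del(\widetilde T_X)=(\widetilde T_X\ot\widetilde T_X)\,\Xi_X$. See \cite{KR90,LS90}.
\end{enumerate}

\section{Coideal subalgebras and twist pairs}\label{s:coideal}

In this section, we recall from \cite{AV22} the objects that appear in the main theorem, and
we derive the properties of them that we need.

\subsection{Generalized Satake diagrams}
A pair $(X,\tau)$ as in Section~\ref{ss:T} is a \emph{generalized Satake diagram} if there is no
$i\notin X$ with $\tau i=i$ whose connected component in $X\cup\{i\}$ has type $\mathsf A_2$.
Fix such a pair. The involutive isometry $\theta=\theta(X,\tau)=-w_X\tau$ commutes with $w_X$ and
$\tau$, and it fixes $\al_k$ and $h_k$ for $k\in X$. For $i\notin X$,
\begin{equation}\label{eq:theta}
-\theta\al_i\in\al_{\tau i}+\Ql_X^+\qquad\text{and}\qquad
\theta(\al_i-\al_{\tau i})=\al_i-\al_{\tau i}.
\end{equation}
The second relation holds because $\al_i-\al_{\tau i}\equiv\al_i+\theta\al_i$ modulo $\Ql_X$.
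Let $H^+$ be the subalgebra generated by the $E_k$ with $k\in X$ and the $t_h$ with
$\theta h=h$. Let $H$ be the subbialgebra generated by $H^+$ and the $F_k$ with $k\in X$.

\subsection{The quantum pseudo-involution}
Consider the function $G(\mu)=q^{(\theta\mu,\mu)/2+(\rho_X,\mu)}$ on $\Pl$, which is invariant
under $\theta$ and $\tau$. From $G(\la+\mu)=G(\la)G(\mu)q^{(\theta\la,\mu)}$ we get
\begin{equation}\label{eq:G}
\Del(G)=(G\ot G)\kappa_\theta,\qquad
GuG^{-1}=G(\la)\,u\,t_{\theta\la}=G(-\la)^{-1}t_{\theta\la}\,u\quad(u\in U_\la).
\end{equation}
Set
\[
T_{X,\tau}=G\,\widetilde T_X,\qquad R_{X,\tau}=\kappa_\theta\,\Xi_X,\qquad
\theta_q=\Ad(T_{X,\tau})\circ\om\circ\tau.
\]
Then $\theta_q$ is an automorphism of $U$ with $\theta_q(U_\la)=U_{\theta\la}$ and
$\theta_q(t_h)=t_{\theta h}$.

\begin{lemma}\label{lem:theta}
The automorphism $\theta_q$ fixes $H$ pointwise, and
$\theta_q^{-1}=\Ad(T_{X,\tau}^{-1})\circ\om\circ\tau$. For $i\notin X$,
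\[
\theta_q(F_i)=-G(\al_i)^{-1}\,t_i^{-1}\,\sT(E_{\tau i}),\qquad
\theta_q^{-1}(F_i)=-G(\al_i)^{-1}\,\sT^{-1}(E_{\tau i})\,t_i.
\]
\end{lemma}

\begin{proof}
Let $k\in X$. Since $G(\al_k)=q_k^2$ and $G(-\al_k)=1$, (T1) and \eqref{eq:G} give
$\theta_q(E_k)=\Ad(G)(t_k^{-1}E_k)=E_k$ and $\theta_q(F_k)=\Ad(G)(F_kt_k)=F_k$.

By \eqref{eq:G}, $\om\Ad(G)\om=q^{(2\rho_X,\la)}\Ad(G)$ on $U_{w_X\la}$. This factor cancels
the one in (T2), so $\om$ commutes with $\Ad(T_{X,\tau})$. So does $\tau$, and the formula for
$\theta_q^{-1}$ follows. Finally, $\theta_q(F_i)=-\Ad(G)\sT(E_{\tau i})$ and
$\theta_q^{-1}(F_i)=-\sT^{-1}\Ad(G^{-1})(E_{\tau i})$, and we evaluate these by \eqref{eq:G}.
\end{proof}

\subsection{Twist pairs}
For a second generalized Satake diagram $(Y,\eta)$, put
\[
\psi_{Y,\eta}=\Ad(T_{Y,\eta}^{-1})\circ\om\circ\tau,
\qquad\text{so that}\qquad\psi_{X,\tau}=\theta_q^{-1}.
\]
The next statement says that $(\psi_{Y,\eta},R_{Y,\eta})$ is a \emph{twist pair} in the sense
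of \cite{AV22}.

\begin{proposition}\label{prop:twist}
Let $\psi=\psi_{Y,\eta}$ and $J=R_{Y,\eta}$. Then $\varepsilon\circ\psi=\varepsilon$ and, on
tensor products of modules in $\Oi$, the operator $J$ is a Drinfeld twist satisfying
\begin{align}
\label{eq:twist1}(\psi\ot\psi)(\Del^\op(u))&=J\,\Del(\psi(u))\,J^{-1}\qquad(u\in U),\\
\label{eq:twist2}(\psi\ot\psi)(R_{21})&=J_{21}\,R\,J^{-1}.
\end{align}
Moreover, \eqref{eq:twist1} holds on tensor products of modules in $\cO$.
\end{proposition}

\begin{proof}
Write $T=T_{Y,\eta}$ and $\kappa=\kappa_{\theta(Y,\eta)}$. Since $\kappa$ commutes with
$\widetilde T_Y\ot\widetilde T_Y$, (T4) and \eqref{eq:G} give
\begin{equation}\label{eq:DelT}
\Del(T)=(T\ot T)\,J.
\end{equation}
Also, $T$ acts as $1$ on the trivial module. Thus $\varepsilon\circ\psi=\varepsilon$, and $J$ is
a normalized coboundary, hence a Drinfeld twist. By \eqref{eq:DelT}, both sides of
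\eqref{eq:twist1} equal $\Ad(T\ot T)^{-1}\Del(\om\tau(u))$. By \eqref{eq:R} and
$R\,\Del(T)=\Del^\op(T)R$, both sides of \eqref{eq:twist2} equal $\Ad(T\ot T)^{-1}(R)$.

For the last claim, rewrite \eqref{eq:twist1} as $v\,\Xi_Y=\Xi_Y\,\Del(\psi(u))$, where
$v=\kappa^{-1}(\psi\ot\psi)(\Del^\op(u))\kappa$ lies in $U\ot U$. Each
$(\Ql\times\Ql)$-homogeneous component of this equation is an equation between elements of
$U\ot U$. By faithfulness it holds in $U\ot U$, hence on $\cO$.
\end{proof}

\subsection{The subalgebra $\Uk$}\label{ss:Uk}
Write $i\perp X$ if $a_{ik}=0$ for all $k\in X$, and let
$\Ins=\{i\in I\mid i\perp X,\ \tau i=i\}$. Thus $\theta\al_i=-\al_i$ for $i\in\Ins$. Fix
$\bga\in(\F^\times)^I$ and $\bm\si\in\F^I$ subject to the conditions which define the sets
$\Gamma_q$ and $\Sigma_q$ of \cite{AV22}:
\begin{enumerate}\itemsep0.1cm
\item[($\Gamma$)] $\ga_i=1$ for $i\in X$, and $\ga_i=\ga_{\tau i}$ if $i\perp X$ and
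$a_{i,\tau i}=0$;
\item[($\Sigma$)] if $\si_j\ne0$, then $j\in\Ins$ and $a_{ij}$ is even for all $i\in\Ins$.
\end{enumerate}
The algebra $\Uk$ is generated by $H$ and the elements
\[
B_i=F_i+\ga_i\theta_q(F_i)+\si_it_i^{-1}\qquad(i\notin X).
\]
We also put $B_i=F_i$ for $i\in X$. Extend $\al_i\mapsto\ga_i$ to a character $\bga$ of $\Pl$,
which is possible because $\F^\times$ is divisible, and set
\[
\phi=\Ad(\bga)\circ\theta_q^{-1}.
\]
This automorphism fixes $H$ pointwise. Define $b_i,d_i\in U^+$ by $b_i=d_i=0$ for $i\in X$, and
\begin{equation}\label{eq:bd}
b_i=\si_i-\ga_i\,G(\al_i)^{-1}\sT(E_{\tau i}),\qquad
d_i=\si_i-\ga_{\tau i}\,G(\al_i)^{-1}\sT^{-1}(E_{\tau i})\qquad(i\notin X).
\end{equation}
The non-constant terms here have weight $-\theta\al_i$. By Lemma~\ref{lem:theta},
\begin{equation}\label{eq:phiF}
\phi^{-1}(F_i)=\ga_i\theta_q(F_i)=t_i^{-1}(b_i-\si_i),\qquad
\phi(F_i)=(d_i-\si_i)\,t_i\qquad(i\notin X).
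\end{equation}
Since $\phi(\si_it_i^{-1})=\si_it_i$, it follows that
\begin{equation}\label{eq:B}
B_i=F_i+t_i^{-1}b_i\qquad\text{and}\qquad\phi(B_i)=F_i+d_it_i\qquad(i\in I).
\end{equation}

\begin{lemma}\label{lem:coideal}
We have $\Del(\Uk)\subseteq\Uk\ot U$.
\end{lemma}

\begin{proof}
Let $i\notin X$ and $x=\sT(E_{\tau i})$. Write $\Del(x)=\sum_\nu z_\nu$ with
$z_\nu\in U^+_{-\theta\al_i-\nu}t_\nu\ot U^+_\nu$, so that $z_0=x\ot1$. For $k\in X$, (T3) gives
$[F_k,x]\in U^+t_k^{-1}$. Applying $\Del$ and \eqref{eq:comm2}, we get
$(\id\ot r_k)(z_\nu)=0$. Hence $z_\nu=0$ for $0\ne\nu\in\Ql_X^+$. The remaining nonzero $\nu$ lie
in $\al_{\tau i}+\Ql_X^+$, and for these $(t_i^{-1}\ot1)z_\nu\in H\ot U$ by \eqref{eq:theta}.
Therefore $\Del(B_i)\in B_i\ot t_i^{-1}+H\ot U$.
\end{proof}

\section{The quasi-K-matrix}\label{s:quasiK}

In this section, we solve the intertwining equation, for all parameters at once.

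\subsection{The intertwining equation}

\begin{theorem}\label{thm:quasiK}
There is a unique $\Ups\in\Uh$ with constant term $1$ such that
\begin{equation}\label{eq:Ups}
\Ups\,u=\phi(u)\,\Ups\qquad(u\in\Uk).
\end{equation}
Its component $\Ups_\la$ vanishes unless $\theta\la=-\la$.
\end{theorem}

The proof occupies Sections~\ref{ss:key}--\ref{ss:proof}. We construct the inverse
$\fX=\Ups^{-1}$. By \eqref{eq:comm} and \eqref{eq:B}, any $\fX\in\Uh$ satisfies
\[
B_i\fX-\fX\phi(B_i)=\big(r_i(\fX)-\fX d_i\big)t_i-t_i^{-1}\big(\ell_i(\fX)-b_i\fX\big).
\]
By \eqref{eq:separate}, the equations $B_i\fX=\fX\phi(B_i)$ are therefore equivalent to
\begin{equation}\label{eq:system}
r_i(\fX)=\fX\,d_i\qquad\text{and}\qquad\ell_i(\fX)=b_i\,\fX\qquad(i\in I).
\end{equation}

\subsection{The consistency condition}\label{ss:key}
The two halves of \eqref{eq:system} are linked by the following identity.

\begin{lemma}\label{lem:key}
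For all $i,j\in I$, we have $r_i(b_j)=\ell_j(d_i)$, and
$z_{ij}\coloneqq t_j^{-1}r_i(b_j)\,t_i$ lies in $H^+$.
\end{lemma}

\begin{proof}
If $i$ or $j$ lies in $X$, both sides vanish by (T3). If $i,j\notin X$ and $j\neq\tau i$, both
sides vanish for weight reasons, by \eqref{eq:theta}. Let $j=\tau i\notin X$. Then $r_i(b_j)$
and $\ell_i(b_j)$ have weight in $\Ql_X^+$, so they lie in $H^+$. So does $z_{ij}$, by
\eqref{eq:theta}. With $c=q^{(\al_i,\al_j)}$, formulas \eqref{eq:phiF} and \eqref{eq:comm} give
\begin{alignat*}{2}
c\,F_i\,\phi^{-1}(F_j)-\phi^{-1}(F_j)\,F_i&=t_j^{-1}[F_i,b_j]&&=
z_{ij}-t_j^{-1}t_i^{-1}\ell_i(b_j),\\
c\,\phi(F_i)\,F_j-F_j\,\phi(F_i)&=[d_i,F_j]\,t_i&&=
t_j^{-1}\ell_j(d_i)\,t_i-r_j(d_i)\,t_jt_i.
\end{alignat*}
The automorphism $\phi$ maps the first line to the second, and it fixes $H^+$. Hence
\[
z_{ij}-t_{-\theta(\al_i+\al_j)}\,\ell_i(b_j)=t_j^{-1}\ell_j(d_i)\,t_i-r_j(d_i)\,t_{\al_i+\al_j}.
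\]
The weights $-\theta(\al_i+\al_j)$ and $\al_i+\al_j$ have positive height, so they differ from
$\al_i-\al_j$. Comparing the components in $U^+t_{\al_i-\al_j}$ gives
$z_{ij}=t_j^{-1}\ell_j(d_i)\,t_i$.
\end{proof}

\begin{remark}
For $j=\tau i\notin X$, the scalars in \eqref{eq:bd} cancel, and the lemma reads
$r_i(\sT(E_i))=\ell_{\tau i}(\sT^{-1}(E_{\tau i}))$. Let $\op$ be the antiautomorphism of $U^+$
fixing every $E_k$. It exchanges $r_i$ with $\ell_i$, and $\sT(E_i)$ with $\sT^{-1}(E_i)$
\cite[37.2.4]{Lus94}. Thus $r_i(\sT(E_i))$ is fixed by $\op\circ\tau$. This is the fundamental
lemma \cite[Conj.~2.7]{BK15}, \cite[Thm.~4.1]{BW21}.\rmkend
\end{remark}

\subsection{The quantum shuffle algebra}
The first half of \eqref{eq:system} is trivially solvable in a larger algebra
\cite{Gr97,Ro98}. Let $\cS$ be the space of all $\F$-valued functions on words in the alphabet
$I$, extended linearly to the free algebra on $I$. The word $i_1\cdots i_n$ has weight
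$\sum_s\al_{i_s}$, so $\cS=\prod_{\la\in\Ql^+}\cS_\la$. The associative \emph{shuffle product} is
\[
(xy)(i_1\cdots i_n)=\sum_{C\sqcup D=\{1,\dots,n\}}q^{e(C,D)}\,x(i_C)\,y(i_D),\qquad
e(C,D)=\sum_{s\in C,\ s'\in D,\ s'<s}(\al_{i_s},\al_{i_{s'}}),
\]
where $i_C$ is the subword in the positions $C$. We adjoin the $t_h$ to $\cS$, with
$t_hxt_h^{-1}=q^{\la(h)}x$ on $\cS_\la$, and we put
\[
r_i(x)(w)=x(wi),\qquad\ell_i(x)(w)=x(iw),\qquad\varepsilon(x)=x(\emptyset).
\]
Directly from these formulas, $r_i$ commutes with $\ell_j$, the map $\varepsilon$ is
multiplicative, and \eqref{eq:Leibniz} holds. Moreover, reversal of words is an
antiautomorphism of $\cS$ which exchanges $r_i$ and $\ell_i$.

Send $x\in\Uh$ to the function $i_1\cdots i_n\mapsto\langle F_{i_1}\cdots F_{i_n},x\rangle$. This
map respects weights, $\varepsilon$, $r_i$ and $\ell_i$ by \eqref{eq:pairing}. It is therefore
multiplicative, by \eqref{eq:Leibniz} and induction on $n$. Since the pairing is perfect, it
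identifies $\Uh$ with the subalgebra of those functions which vanish on the two-sided ideal
generated by the Serre elements
\[
S_{ij}=\sum_{s=0}^{n}(-1)^s\binom{n}{s}_{q_i}i^{\,n-s}\,j\,i^{\,s}\qquad(i\ne j,\ n=1-a_{ij}).
\]

\begin{lemma}\label{lem:Cauchy}
The system $r_i(x)=x\,d_i$ $(i\in I)$ has exactly one solution $x\in\cS$ with a given value of
$\varepsilon(x)$. In particular, a solution with $\varepsilon(x)=0$ is zero.
\end{lemma}

\begin{proof}
The system says that $x(wi)=(xd_i)(w)$. The right-hand side involves only the values of $x$ on
subwords of $w$, so this is a recursive definition of $x$.
\end{proof}

\subsection{The second half of the system}
Let $\fX\in\cS$ be the solution with $\varepsilon(\fX)=1$. Let $\Lambda\subseteq\Ql^+$ be the
monoid generated by the $\al_i-\theta\al_i$ with $i\notin X$ and the $\al_i$ with $\si_i\neq0$.
Note that $\theta=-\id$ on $\Lambda$, so $\la(h)=0$ whenever $\la\in\Lambda$ and $\theta h=h$.

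\begin{proposition}\label{prop:X}\hfill
\begin{enumerate}
\item $\fX_\la=0$ unless $\la\in\Lambda$.
\item $\fX$ commutes with $H^+$.
\item $\ell_j(\fX)=b_j\fX$ for all $j\in I$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This follows from the recursion, since every weight of $d_i$ lies in $\Lambda-\al_i$.

(ii) By (i), $\fX$ commutes with $t_h$ whenever $\theta h=h$. Let $k\in X$ and $y=[E_k,\fX]$.
The element $E_k=\phi(E_k)$ commutes with every $d_it_i$. Indeed, $d_i=0$ for $i\in X$, while for
$i\notin X$ we have $d_it_i=\phi(F_i)+\si_it_i$, with $\si_i=0$ unless $i\perp X$. By
\eqref{eq:Leibniz}, the map $x\mapsto r_i(x)t_i$ is a derivation. It sends $E_k$ to a multiple
of $t_k$, which commutes with $\fX$. Hence
\[
r_i(y)\,t_i=[E_k,\fX d_it_i]=y\,d_it_i.
\]
As $\varepsilon(y)=0$, Lemma~\ref{lem:Cauchy} gives $y=0$.

(iii) Let $y=\ell_j(\fX)-b_j\fX$. By \eqref{eq:Leibniz}, Lemma~\ref{lem:key} and (ii),
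\begin{align*}
r_i(y)=\ell_j(\fX d_i)-r_i(b_j\fX)
&=y\,d_i+t_j\fX t_j^{-1}\ell_j(d_i)-r_i(b_j)\,t_i\fX t_i^{-1}\\
&=y\,d_i+t_j\,[\fX,z_{ij}]\,t_i^{-1}=y\,d_i.
\end{align*}
As $\varepsilon(y)=\varepsilon(d_j)-\varepsilon(b_j)=0$, Lemma~\ref{lem:Cauchy} gives $y=0$.
\end{proof}

\subsection{The Serre relations}
This is the only step which uses the $\mathsf A_2$ condition on $(X,\tau)$, the equalities
$\ga_i=\ga_{\tau i}$ in ($\Gamma$), and the parity condition in ($\Sigma$).

\begin{lemma}\label{lem:Serre}
We have $\fX(S_{ij})=0$ for all $i\neq j$.
\end{lemma}

\begin{proof}
We may assume that the weight $\la=(1-a_{ij})\al_i+\al_j$ of $S_{ij}$ lies in $\Lambda$. Then
$\la(h_k)=0$ for all $k\in X$, so $w_X\la=\la$ and hence $\tau\la=\la$. Since
$\la(h_i)=2-a_{ij}>0$, we have $i\notin X$. For $k\in X\setminus\{j\}$, the equation
$\la(h_k)=0$ forces $a_{ki}=a_{kj}=0$. If $j\in X$, then $\tau i=i$, and
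$0=\la(h_j)=(1-a_{ij})a_{ji}+2$ gives $a_{ij}=a_{ji}=-1$. This is the excluded component of type
$\mathsf A_2$. Thus $i,j\perp X$, and $\tau\la=\la$ leaves two cases.
\begin{itemize}
\item $\tau$ exchanges $i$ and $j$, and $a_{ij}=0$. Then $\ga_i=\ga_j$ by ($\Gamma$).
\item $i,j\in\Ins$. The coefficient of $\al_j$ is $1$ in $\la$ and is even in every
$\al_k-\theta\al_k$. Hence $\si_j\ne0$, and $a_{ij}$ is even by ($\Sigma$).
\end{itemize}
In both cases $a_{ij}$ is even and, for $k\in\{i,j\}$, \eqref{eq:bd} shows that $b_k=d_k$ is a
linear combination of $1$, $E_i$ and $E_j$. In particular, $d_k$ is fixed by reversal.

Restriction of functions to words in $\{i,j\}$ is a homomorphism onto the shuffle algebra on
these two letters. The image $x$ of $\fX$ satisfies $r_k(x)=xd_k$ and $\ell_k(x)=d_kx$ for
$k\in\{i,j\}$. Reversal exchanges these two systems. By Lemma~\ref{lem:Cauchy} for the alphabet
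$\{i,j\}$, it therefore fixes $x$. It sends $S_{ij}$ to $(-1)^{1-a_{ij}}S_{ij}=-S_{ij}$, so
$x(S_{ij})=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quasiK}}\label{ss:proof}
We show that $\fX_\la\in U^+$ by induction on the height of $\la$. Both halves of
\eqref{eq:system} hold in $\cS$, so by induction all $r_k(\fX_\la)$ and $\ell_k(\fX_\la)$ lie in
$U^+$. Thus $\fX_\la$ vanishes on $vS_{ij}w$ whenever one of the words $v,w$ is nonempty. It
vanishes on $S_{ij}$ by Lemma~\ref{lem:Serre}. Hence $\fX\in\Uh$.

By \eqref{eq:system} and Proposition~\ref{prop:X}(ii), we have $u\,\fX=\fX\,\phi(u)$ for $u=B_i$
($i\in I$) and for $u\in H^+$. These elements generate $\Uk$. So $\Ups=\fX^{-1}$ satisfies
\eqref{eq:Ups}, and it is supported on $\Lambda$. Conversely, the inverse of any solution of
\eqref{eq:Ups} with constant term $1$ satisfies \eqref{eq:system}, and so it equals $\fX$ by
Lemma~\ref{lem:Cauchy}.\qed

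\begin{remark}
In \cite{AV22} the series $\Ups$ is defined through the bar involution. The two definitions
agree. Indeed, let $i\notin X$ and $s_i=(-1)^{\al_i(2\rho_X^\vee)}$, where $\rho_X^\vee$ is the
half-sum of the positive coroots of $X$. By \cite[37.2.4]{Lus94},
$\overline{\sT(E_{\tau i})}=s_i\,q^{-(2\rho_X,\al_i)}\sT^{-1}(E_{\tau i})$, so
Lemma~\ref{lem:theta} gives $\overline{\theta_q(F_i)}=s_i\,\theta_q^{-1}(F_i)$. Hence
$\phi(B_i)=\overline{B_i'}$, where $B'_i$ is the generator with parameters given by
$\overline{\ga'_i}=s_i\ga_{\tau i}$ and $\overline{\si'_i}=\si_i$. Thus \eqref{eq:Ups} says that
$\Ups$ commutes with $H$ and that $\Ups B_i=\overline{B'_i}\,\Ups$, as in
\cite[Sec.~7.2]{AV22}.\rmkend
\end{remark}

\section{Universal K-matrices}\label{s:K}

In this section, we show that the intertwining equation implies the coproduct identity, and we
complete the proof of the main theorem.

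\subsection{The standard K-matrix}
Let $K_{X,\tau}=\bga^{-1}\Ups$, an invertible operator on $\cO$.

\begin{theorem}\label{thm:standard}
Let $K=K_{X,\tau}$, $\psi=\theta_q^{-1}$ and $J=R_{X,\tau}$. On modules in $\cO$ and their tensor
products,
\begin{equation}\label{eq:K}
K\,u=\psi(u)\,K\quad(u\in\Uk)\qquad\text{and}\qquad\Del(K)=J^{-1}K_2\,R^\psi K_1.
\end{equation}
\end{theorem}

The first identity is a restatement of \eqref{eq:Ups}. The second is proved in
Section~\ref{ss:cop}, using the following lemma.

\subsection{A uniqueness lemma}
For $M\in\cO$, consider the algebra
\[
\cA_M=\textstyle\prod_{\nu\in\Ql^+}\End_\F(M)\ot U^+_\nu.
\]
It acts on $M\ot N$ for every $N\in\cO$. We call the component with $\nu=0$ the constant term.
An element with invertible constant term is invertible.

\begin{lemma}\label{lem:rigid}
Suppose that $Z\in\cA_M$ commutes with $\Del(B_i)$ on $M\ot N$, for all $i\in I$ and all
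$N\in\cO$. Then $Z$ is equal to its constant term.
\end{lemma}

\begin{proof}
By \eqref{eq:B} and \eqref{eq:DelU}, $\Del(B_i)\in1\ot F_i+U\ot U^+t_i^{-1}$. Hence, by
\eqref{eq:comm},
\[
0=[\Del(B_i),Z]=(\id\ot r_i)(Z)\,(1\ot t_i)+Z'\,(1\ot t_i^{-1})
\]
for some $Z'\in\cA_M$. Take matrix coefficients in $M$ and apply \eqref{eq:separate}. This gives
$(\id\ot r_i)(Z)=0$ for all $i$, and only scalars are killed by all the $r_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:standard}}\label{ss:cop}
Let $L=J^{-1}K_2R^\psi K_1$ and $u\in\Uk$. By Lemma~\ref{lem:coideal},
$\Del(u)=\sum u'\ot u''$ with $u'\in\Uk$. Conjugate successively by $K_1$, $R^\psi$, $K_2$ and
$J^{-1}$. By the intertwining equation, \eqref{eq:R} and \eqref{eq:twist1}, the effect is
\[
\sum u'\ot u''\mapsto\sum\psi(u')\ot u''\mapsto\sum\psi(u'')\ot u'
\mapsto\sum\psi(u'')\ot\psi(u')\mapsto\Del(\psi(u)).
\]
Conjugation by $\Del(K)$ also sends $\Del(u)$ to $\Del(\psi(u))$. Therefore $Z=\Del(K)^{-1}L$
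commutes with $\Del(\Uk)$.

Now fix $M\in\cO$. Since $R^\psi=\kappa_\theta\,(\psi\ot\id)(\Xi)$ and $J=\kappa_\theta\Xi_X$, we
have
\begin{align*}
\bga_2\,L&=\big(\bga_2\,\Xi_X^{-1}\bga_2^{-1}\big)\cdot
\Big(\sum_\nu t_{-\theta\nu}\ot\Ups_\nu\Big)\cdot(\psi\ot\id)(\Xi)\cdot K_1,\\
\bga_2\,\Del(K)&=\bga_1^{-1}\,\Del(\Ups).
\end{align*}
Both right-hand sides lie in $\cA_M$, the second by \eqref{eq:DelU}, and both have constant term
$K_1$. Hence $Z$ lies in $\cA_M$ and has constant term $1$. By Lemma~\ref{lem:rigid}, $Z=1$.\qed

\subsection{The K-matrices $K_{Y,\eta}$ and the reflection equation}
For a generalized Satake diagram $(Y,\eta)$, define an invertible operator on $\Oi$ by
\[
K_{Y,\eta}=T_{Y,\eta}^{-1}\,T_{X,\tau}\,\bga^{-1}\,\Ups.
\]

\begin{theorem}\label{thm:main}
Let $K=K_{Y,\eta}$, $\psi=\psi_{Y,\eta}$ and $J=R_{Y,\eta}$. On modules in $\Oi$ and their tensor
products, the identities \eqref{eq:K} hold, and so does the generalized reflection equation
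\begin{equation}\label{eq:RE}
(\psi\ot\psi)(R_{21})\,K_2\,R^\psi\,K_1=K_1\,(R^\psi)_{21}\,K_2\,R.
\end{equation}
\end{theorem}

\begin{proof}
Let $g=T_{Y,\eta}^{-1}T_{X,\tau}$. Then $K=gK_{X,\tau}$ and $\psi=\Ad(g)\circ\psi_{X,\tau}$, so the
intertwining equation follows from Theorem~\ref{thm:standard}. By \eqref{eq:DelT},
$\Del(g)=J^{-1}(g\ot g)R_{X,\tau}$. Hence
\[
\Del(K)=J^{-1}(g\ot g)\,(K_{X,\tau})_2\,R^{\psi_{X,\tau}}\,(K_{X,\tau})_1=J^{-1}K_2\,R^\psi K_1.
\]
Substitute this in $R\,\Del(K)=\Del^\op(K)\,R$ and multiply on the left by $J_{21}$. By
\eqref{eq:twist2}, the result is \eqref{eq:RE}.
\end{proof}

In the terminology of \cite{AV22}, Proposition~\ref{prop:twist} and Theorem~\ref{thm:main} say
that $(\psi_{Y,\eta},R_{Y,\eta},K_{Y,\eta})$ is a topological cylindrical structure on $(U,R)$,
for which $\Uk$ is a cylindrically invariant coideal subalgebra.

\end{document}
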